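\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bfM}{\mathbf M}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Band asymptotics for a periodic elastic waveguide]{A short proof of the band asymptotics for a periodic elastic waveguide}
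\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract}: We consider the linear elasticity system in a periodic chain of
bodies joined by ligaments or apertures of size $h$. Bakharev and Taskinen found
two-term asymptotic formulas, with remainders $O(h^{3/2})$, for the band functions
and the corresponding eigenfunctions. We give a short proof of their theorem by
orthogonal projection and duality. It covers multiple eigenvalues and improves the
remainder for the band functions to $O(h^2)$.
}

\section{Introduction}

We study the spectrum of a traction-free elastic waveguide $\Pi_h$ made of
congruent bodies in a row. Each body is joined to the next by a ligament, or
through an aperture, of size $h$. The spectrum is the union of the bands
\begin{equation}\label{bands}
\Upsilon_k^h=\{\Lambda_k^h(\eta):\eta\in[0,2\pi)\},\qquad k=1,2,\dots,
\end{equation}
where the $\Lambda_k^h(\eta)$ are the eigenvalues of a quasiperiodic problem in one
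cell.

As $h\to0$ the chain falls apart, and $\Upsilon_k^h$ shrinks to the $k$th
eigenvalue $\lambda_k$ of a single free body. In a closely related geometry,
Nazarov, Ruotsalainen and Taskinen \cite{NRT} bounded the distance by $C_kh$.
Bakharev and Taskinen \cite[Theorem 4.1]{BT} computed the term of order $h$ and
approximated the eigenfunctions in the energy norm, in both cases with the error
$O(h^{3/2})$. A scalar predecessor of their result is \cite{BRT}.

Our purpose is to prove both estimates of \cite{BT} in a simpler way. The complete
statement is Theorem \ref{main}. For a simple eigenvalue it contains the following.

{\it There are a positive definite matrix $\bfM\in\bbR^{3\times3}$ and vectors
$A_k,B_k\in\bbR^3$, independent of $h$ and $\eta$, such that
\[
\Big|\Lambda_k^h(\eta)-\lambda_k-h\Big(2a\lambda_k+
(A_k+e^{i\eta}B_k)^\top\bfM(A_k+e^{-i\eta}B_k)\Big)\Big|\le C_kh^2 .
\]
Here $a=1$ for ligaments and $a=0$ for apertures.}

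The proof in \cite{BT} uses matched asymptotic expansions. The behaviour of the
boundary layers at infinity is taken from the theory of elliptic problems in cones.
Volume and surface discrepancies are then estimated region by region, and a separate
max--min argument tells which eigenvalue has been approximated. We replace these
steps by two observations.

First, cutting the junctions enlarges the energy space, and the resolvent of the
joined problem is that of the free body followed by an orthogonal projection. After
a dilation, the shift of an eigenvalue is therefore, up to $O(h^2)$, the squared
distance from the limit eigenfunction to the space of joined fields. This takes care
of the numbering and of the multiplicities as well.

Second, a boundary layer is orthogonal to all joined fields, while any regular field
becomes joined, up to a small error, when its own boundary layer is added. Together
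these facts give the reciprocity formula \eqref{recip}. By duality, it contains all
that we need to know about the far field. The only facts about elasticity that we
quote in the proof are Korn's inequality and local regularity at a flat boundary.

The theorem and the form of the approximate eigenfunctions are due to \cite{BT}, and
the general tools also have precedents. For the Dirichlet Laplacian in a domain with
a small hole, the eigenvalue shift is expressed by a capacity in \cite{Co,AFHL,ALM},
and \cite{ALM} points out that this capacity is a squared distance to a subspace.
Abstract comparison theorems for eigenvalues on varying spaces are given in
\cite{Ko,BORS}; their leading term has still to be evaluated in each geometry, and we
do not use them. Our duality argument is of Aubin--Nitsche type \cite[\S3.2]{Ci};
see \cite{BDM} for a recent application of that device to small boundary
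perturbations. Lemma \ref{pert} is a quadratic residual bound of the kind found in
\cite{Ma}, and the last step of the proof is the classical argument on approximate
eigenvectors \cite{VL}.

Section \ref{sec2} describes the problem and fixes the notation. The terms of the
asymptotic formulas are constructed in Section \ref{sec3}. The main theorem is stated
in Section \ref{sec41} and proved in Sections \ref{sec42}--\ref{sec44}.

\section{The waveguide, the model problem and the limit problem}\label{sec2}

\subsection{Geometry and elastic energy.}
Write $x=(y,z)\in\bbR^2\times\bbR$ and $P^\pm=(0,0,\pm1/2)$. Let $\varpi_0$ be a
bounded Lipschitz domain in the slab $|z|<1/2$ which coincides with the slab inside
the balls $B(P^\pm,R)$, for some $0<R<1/2$. Let $\theta\subset\bbR^2$ be a bounded
Lipschitz domain containing the origin. Fix $a\in\{0,1\}$ and put $a_h=(1-ah)^{-1}$.
For $0<h\le1/10$ the periodicity cell is
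\[
\varpi_h=a_h^{-1}\varpi_0\cup\{x: y\in h\theta,\ (1-ah)/2\le|z|<1/2\}.
\]
The waveguide $\Pi_h$ consists of the translates of $\varpi_h$ by integers in the
$z$-direction and of the cross-sections $h\theta\times\{j+1/2\}$, $j\in\mathbb Z$.

A field is a function with values in $\mathbb C^3$, and $(\cdot,\cdot)$ is the inner
product of $L^2$. The elastic energy form is
\[
q(u,v)=(AD(\nabla)u,D(\nabla)v),
\]
where $A$ is a constant real symmetric positive definite $6\times6$ matrix and
$D(\nabla)u$ is the column of strains. Thus $D(\xi)$ is a real $6\times3$ matrix,
linear in $\xi$, and $|D(\nabla)u|=\frac12|\nabla u+\nabla u^\top|$. The domain of
integration is indicated only when necessary. In a bounded Lipschitz domain $G$,
Korn's inequality holds \cite{KO}:
\begin{equation}\label{korn}
\|\phi;H^1(G)\|^2\le C_G\big(q(\phi,\phi;G)+\|\phi;L^2(G)\|^2\big).
\end{equation}
By the usual compactness argument, the last norm may be taken over any fixed
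nonempty open subset of $G$, at the cost of a larger constant.

\subsection{Model problem and bands.}
Let $\cH^{h,\eta}$ be the space of fields $U\in H^1(\varpi_h)^3$ such that
$U(y,1/2)=e^{i\eta}U(y,-1/2)$ for $y\in h\theta$, with the inner product
$q(\cdot,\cdot)+(\cdot,\cdot)$. The model problem
\[
q(U,Z)=\Lambda(U,Z)\qquad\text{for all }Z\in\cH^{h,\eta}
\]
has eigenvalues $0\le\Lambda_1^h(\eta)\le\Lambda_2^h(\eta)\le\dots$ and
eigenfunctions $U_1^h,U_2^h,\dots$, orthonormal in $L^2(\varpi_h)^3$. By Floquet
theory, the bands \eqref{bands} make up the essential spectrum of the waveguide; see
\cite{NRT,BT}. From now on we deal only with the model problem.

\subsection{Limit problem.}
Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the problem
$q(u,Z)=\lambda(u,Z)$, $Z\in H^1(\varpi_0)^3$. We fix $k$ and write
\[
\lambda=\lambda_k,\qquad I=\{j:\lambda_j=\lambda\},\qquad
E=\text{the eigenspace of }\lambda .
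\]
The constants $C$, $c$ and those in $O(\cdot)$ may depend on $k$, but never on $h$
or $\eta$.

Let $\bbH$ be the \emph{disjoint} union of the half-spaces
$\bbH^\pm=\{\pm z<1/2\}$. For $r\le R$ let $\bbB_r$ be the union of the two
half-balls $B(P^\pm,r)\cap\bbH^\pm$; it is a part of both $\bbH$ and $\varpi_0$. Fix
$0<S<R$ and abbreviate $|v|_s=\|v;H^s(\bbB_{S/2})\|$. We use local regularity for the
traction problem in the following form \cite[Theorem 4.18]{Mc}. Let
$v\in H^1(\bbB_S)^3$ satisfy $q(v,\phi)=(f,\phi)$ for all $\phi\in H^1(\bbB_S)^3$
vanishing near the two hemispheres. Then
\begin{equation}\label{reg}
|v|_{s+2}\le C\big(\|f;H^s(\bbB_S)\|+\|v;H^1(\bbB_S)\|\big),\qquad s=0,1,
\end{equation}
whenever the right-hand side is finite. In particular,
$|u|_3\le C\|u;L^2(\varpi_0)\|$ for $u\in E$.

\subsection{Dilation and further notation.}\label{sec24}
Put $\eps=a_hh$, so that $a_h=1+a\eps$ and $\eps=h+O(h^2)$. The dilation
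$x\mapsto a_hx$ turns $\varpi_h$ into the fixed body $\varpi_0$ with two stubs
\[
\ell^\pm=\{x:y\in\eps\theta,\ 1/2<\pm z<a_h/2\},\qquad \ell=\ell^+\cup\ell^- ,
\]
which are empty if $a=0$. The same stubs can be placed on $\bbH^\pm$.

We consider fields on $\varpi_0\cup\ell$ and on $\bbH\cup\ell$ that may jump across
the bases of the stubs. All derivatives and integrals are taken piece by piece. Such
a field is called \emph{joined} if it has no jumps at the bases and
\[
U(y,a_h/2)=e^{i\eta}U(y,-a_h/2),\qquad y\in\eps\theta .
\]
\emph{A field given only on $\varpi_0$ or on $\bbH$ is always extended by zero to
$\ell$.} Let
\[
\cK=H^1(\varpi_0)^3\oplus H^1(\ell)^3,\qquad
\langle U,Z\rangle=q(U,Z)+(U,Z),\qquad \|U\|^2=\langle U,U\rangle,
\]
and let $\cH\subset\cK$ be the closed subspace of joined fields. The dilation maps
$\cH^{h,\eta}$ onto $\cH$ and multiplies $q$ by $a_h$ and $(\cdot,\cdot)$ by $a_h^3$.
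Hence the eigenvalues of $q$ on $\cH$ are
\begin{equation}\label{dil}
\widehat\Lambda_j=a_h^{-2}\Lambda_j^h(\eta).
\end{equation}

Choose real cut-off functions $\chi_\pm\in C_0^\infty(B(P^\pm,R))$, equal to $1$ on
$B(P^\pm,S)$, and $\chi_\theta\in C_0^\infty(\bbR^3)$, equal to $1$ on
$\theta\times[-1,1]$. Put
\[
\zeta_\pm(x)=\chi_\theta\big((x-a_hP^\pm)/\eps\big),\qquad
\chi^h_\pm(x)=\chi_\pm(x/a_h).
\]
We assume $h\le h_0$, where $h_0$ depends only on these choices and ensures that
$\zeta_\pm$ is supported in $B(P^\pm,S/2)$, while $\chi_\pm^h$ equals $1$ on that
ball and is supported in $B(P^\pm,R)$. We write $\chi$, $\chi^h$, $\zeta$ for the
functions that agree with these near $P^\pm$ and vanish elsewhere. Multiplication by
$\chi$ carries fields from $\varpi_0\cup\ell$ to $\bbH\cup\ell$ and back, and it
preserves the property of being joined.

For a field $v$ on $\varpi_0$ or $\bbH$ with $|v|_2<\infty$, define
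$\rho v=\sum_\pm\zeta_\pm(v-v(P^\pm))$ on $\bbB_R$ and $\rho v=0$ elsewhere. Then
$v-\rho v=v(P^\pm)$ on $\eps\theta\times\{\pm1/2\}$, and
\begin{equation}\label{cut}
\|\zeta v\|\le C\eps^{1/2}|v|_2,\qquad
\|\rho v\|\le C\eps|v|_2,\qquad
\|\rho v\|\le C\eps^{3/2}|v|_3 .
\end{equation}
Indeed, $\zeta$ is supported within a distance $C\eps$ of $P^\pm$, we have
$|\nabla\zeta|\le C/\eps$, and $H^2\subset W^{1,6}\subset C^{0,1/2}$,
$H^3\subset C^1$ in a half-ball.

Finally, let $\cN$ be the Hilbert space of fields on $\bbB_R$ with the norm
\[
\|\phi;\cN\|^2=\|\phi;L^2(\bbB_R)\|^2+
\|\nabla\phi;L^2(\bbB_R\setminus\overline{\bbB_S})\|^2 .
\]
By \eqref{korn}, $\|Z;\cN\|\le C\|Z\|$ for $Z\in\cK$. The form
\[
\Gamma(\phi,Z)=\big(AD(\nabla\chi)\phi,D(\nabla)Z\big)-
\big(AD(\nabla)\phi,D(\nabla\chi)Z\big)
\]
is bounded on $\cN\times\cN$, since $\nabla\chi=0$ on $\bbB_S$. For fields that are
locally in $H^1$ on each piece, the product rule gives
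\begin{equation}\label{comm}
q(\chi\phi,Z)=q(\phi,\chi Z)+\Gamma(\phi,Z).
\end{equation}

\section{Construction of the asymptotic terms}\label{sec3}

\subsection{First step: the junction.}
The magnified junction is the domain
\[
\Omega=\{\xi\in\bbR^3:|\xi_3|>a/2\}\cup\big(\theta\times[-a/2,a/2]\big).
\]
For $G=\bbH$ or $G=\Omega$, let $\cE(G)$ consist of the fields $\phi\in L^6(G)^3$
with $\nabla\phi\in L^2(G)$.

\begin{lemma}\label{lemkorn}
The form $q$ makes $\cE(G)$ a Hilbert space, and
\begin{equation}\label{ks}
\|\phi;L^6\|+\|\nabla\phi;L^2\|\le C\,q(\phi,\phi)^{1/2},\qquad\phi\in\cE(G).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{ks}. On a half-ball $B$ of radius $r$, \eqref{korn}, the
Sobolev embedding and scaling give \eqref{ks} with the additional term
$Cr^{-1}\|\phi;L^2(B)\|$ on the right. This term is at most $C\|\phi;L^6\|$, and it
tends to zero as $r\to\infty$ if $\phi$ has bounded support. By density it tends to
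zero for every $\phi\in L^6$. So \eqref{ks} holds in a half-space. For the ligament
of $\Omega$, when $a=1$, apply \eqref{korn} to the cylinder $\theta\times(-1/2,1)$,
with the last norm taken over $\theta\times(1/2,1)$.
\end{proof}

Let $e_1,e_2,e_3$ be the standard basis of $\bbR^3$. By the Riesz theorem there are
unique fields $X_j$, necessarily real, such that
\[
X_j-\operatorname{sign}(\xi_3)(1-\chi_\theta)e_j\in\cE(\Omega),\qquad
q(X_j,\phi)=0\quad\text{for all }\phi\in\cE(\Omega).
\]
We define the real symmetric matrix
\begin{equation}\label{M}
\bfM=\big(q(X_j,X_l;\Omega)\big)_{j,l=1}^3 .
\end{equation}
It is positive definite. Indeed, if $b\in\bbR^3$ and $b^\top\bfM b=0$, then
$\sum b_jX_j$ is a rigid motion of the connected set $\Omega$. It differs from $b$ by
an $L^6$ field in one half-space and from $-b$ in the other, so $b=-b=0$.

A field $\Phi$ on $\Omega$ is \emph{transferred} to a joined field on $\bbH\cup\ell$
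by the formula
\begin{equation}\label{transfer}
\Phi\big((x-a_hP^+)/\eps\big)\ \text{ on }\bbH^+\cup\ell^+,\qquad
e^{-i\eta}\Phi\big((x-a_hP^-)/\eps\big)\ \text{ on }\bbH^-\cup\ell^- .
\end{equation}
This maps $\cE(\Omega)$ onto the space $\cE$ of joined fields $\phi\in L^6$ with
$\nabla\phi\in L^2$. It multiplies both sides of \eqref{ks} by $\eps^{1/2}$, so
\eqref{ks} holds on $\cE$ with the same constant. If $Z\in\cH$, then
$\chi Z\in\cE$, and H\"older's inequality yields
\begin{equation}\label{lig}
\|Z;L^2(\ell)\|\le C\eps\|\chi Z;L^6\|\le C\eps\|Z\|,\qquad Z\in\cH .
\end{equation}

\subsection{Second step: the boundary layer and its far field.}
For fields $u,v$ on $\varpi_0$ or $\bbH$ with $|u|_2,|v|_2<\infty$, put
\[
b(v)=\tfrac12\big(e^{i\eta}v(P^-)-v(P^+)\big),\qquad
\fm(u,v)=b(u)^\top\bfM\,\overline{b(v)},
\]
\[
V_v=\tfrac12\big(e^{i\eta}v(P^-)+v(P^+)\big)+\sum_{j=1}^3b_j(v)X_j .
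\]
Transfer $V_v$ by \eqref{transfer} and subtract the constant $v(P^\pm)$ on
$\bbH^\pm$, but not on $\ell$. We call the result $w_v$ the \emph{boundary layer} of
$v$. Its restriction to $\bbH$ belongs to $\cE(\bbH)$, and by construction and
scaling,
\begin{gather}
v-\rho v+w_v\ \text{ is joined},\label{w1}\\
q(w_v,\phi)=0\quad\text{for }\phi\in\cE,\qquad q(w_u,w_v)=\eps\,\fm(u,v),\label{w2}\\
\|w_v;L^6\|+\|\nabla w_v;L^2\|\le C\eps^{1/2}|v|_2,\qquad
\|w_v;L^2(\ell)\|\le C\eps^{3/2}|v|_2 .\label{w3}
\end{gather}
For $Z\in\cH$ we have $\chi Z\in\cE$, so \eqref{comm} and \eqref{w2} give
\begin{equation}\label{w4}
q(\chi w_v,Z)=\Gamma(w_v,Z),\qquad Z\in\cH .
\end{equation}

The next lemma takes the place of the expansion of $X_j$ at infinity.

\begin{lemma}\label{far}
Let $u\in E$, $(u,u)=1$. There is a field $\cW_u\in\cN$, independent of $h$, such
that $\|\cW_u;\cN\|\le C$ and
\begin{gather}
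\|w_u-\eps\cW_u;\cN\|\le C\eps^{3/2},\label{far1}\\
\Gamma(\cW_u,Z)-\lambda(\chi\cW_u,Z)=\fm(u,Z)\qquad\text{for all }Z\in E.\label{far2}
\end{gather}
\end{lemma}

\begin{proof}
Let $v\in\cE(\bbH)$ and $|v|_2<\infty$. By \eqref{w1}, the field $v-\rho v+w_v$
belongs to $\cE$, so it is $q$-orthogonal to $w_u$. With \eqref{w2}, \eqref{w3} and
\eqref{cut}, this gives the reciprocity formula
\begin{equation}\label{recip}
q(w_u,v)+\eps\,\fm(u,v)=q(w_u,\rho v)=O(\eps^{3/2})|v|_2 .
\end{equation}

Given a bounded linear functional $g$ on $\cN$, define $v_g\in\cE(\bbH)$ by
\[
q(\phi,v_g)=g(\phi)\qquad\text{for all }\phi\in\cE(\bbH).
\]
This is possible by Lemma \ref{lemkorn}, and $\|v_g;H^1(\bbB_S)\|\le C\|g\|$. On
fields supported in $\bbB_S$ the norm of $\cN$ is the $L^2$ norm, so $g$ acts on
them as an $L^2$ function of norm at most $\|g\|$. Hence $|v_g|_2\le C\|g\|$ by
\eqref{reg}. The map $g\mapsto-\fm(u,v_g)$ is thus linear and bounded, and it does
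not involve $h$. Since $\cN$ is a Hilbert space, there is $\cW_u\in\cN$, of norm at
most $C$, with
\begin{equation}\label{W}
g(\cW_u)=-\fm(u,v_g)\qquad\text{for all }g .
\end{equation}
As $g(w_u)=q(w_u,v_g)$, formula \eqref{recip} with $v=v_g$ reads
$|g(w_u-\eps\cW_u)|\le C\eps^{3/2}\|g\|$. This is \eqref{far1}.

For $Z\in E$ take $g(\phi)=\Gamma(\phi,Z)-\lambda(\chi\phi,Z)$. If
$\phi\in\cE(\bbH)$, then $q(\chi\phi,Z)=\lambda(\chi\phi,Z)$, so
$g(\phi)=-q(\phi,\chi Z)$ by \eqref{comm}. Thus $v_g=-\chi Z$, and \eqref{W} becomes
\eqref{far2}.
\end{proof}

\subsection{Third step: the correction terms.}
Choose an $L^2$-orthonormal basis $(u_j)_{j\in I}$ of $E$ such that
\[
\fm(u_j,u_l)=\mu_j\delta_{jl},\qquad \mu_j\ \text{nondecreasing in }j,
\]
and put
\[
\Lambda_j'(\eta)=2a\lambda+\mu_j .
\]
If $\lambda$ is simple, we take $u_k$ real and independent of $\eta$. Otherwise the
basis in general depends on $\eta$, as in \cite[\S3.4]{BT}.

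Write $\cW_j=\cW_{u_j}$. We define $u_j'\in H^1(\varpi_0)^3$ by
\begin{gather}
q(u_j',Z)-\lambda(u_j',Z)=\mu_j(u_j,Z)-\Gamma(\cW_j,Z)+\lambda(\chi\cW_j,Z),
\quad Z\in H^1(\varpi_0)^3,\label{corr}\\
(u_j'+\chi\cW_j,u_l)=\tfrac32a\,\delta_{jl},\qquad l\in I.\label{norm}
\end{gather}
By \eqref{far2}, the right-hand side of \eqref{corr} vanishes for $Z\in E$. So, by
the Fredholm alternative, $u_j'$ exists and is unique, and $\|u_j'\|\le C$. For $Z$
supported in $\bbB_S$ the term with $\Gamma$ is absent, and \eqref{reg} gives
$|u_j'|_2\le C$.

\begin{remark}\label{dict}
These are the objects of \cite{BT}; the following identification is not used in the
proof. By \eqref{far1}, $\cW_u$ is the limit of $\eps^{-1}w_u$. It is therefore the
term of degree $-1$ of $V_u$ at infinity, which is written in \cite{BT} by means of
Poisson kernels. Equation \eqref{corr} is the weak form of the problem for $u_k'$ in
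\cite[\S3.3]{BT}. That problem determines $u_k'$ only modulo $E$, and \eqref{norm}
selects a solution compatible with the normalization of $U_k^h$. Finally, $\bfM$ is
the matrix called $\bfM^+$ in \cite[Theorem 4.1]{BT}. Its normalization there differs
by a factor $2$ from that in \cite[Lemma 3.4]{BT}; formula \eqref{M} fixes it.
\end{remark}

\section{Main result: asymptotics of the bands}

\subsection{Main theorem.}\label{sec41}
Put $\tau_\pm^h(x)=(x-P^\pm)/h$ and $\cX^h=1-\sum_\pm\chi_\theta\circ\tau_\pm^h$. For
$j\in I$ let $V_j^-=V_{u_j}$ and $V_j^+=e^{-i\eta}V_{u_j}$. The approximate
eigenfunction of \cite{BT} is the following field on $\varpi_h$:
\begin{equation}\label{ansatz}
\cU_{h,j}(x)=\cX^h(x)\,(u_j+hu_j')(a_hx)+
\sum_\pm\chi_\pm(x)\Big(V_j^\mp(\tau_\pm^h(x))-\cX^h(x)u_j(P^\pm)\Big).
\end{equation}

\begin{theorem}\label{main}
For every $k$ there is a constant $C_k$ such that, for all $0<h\le h_0$ and
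$\eta\in[0,2\pi)$,
\begin{equation}\label{ev}
\big|\Lambda_k^h(\eta)-\lambda_k-h\Lambda_k'(\eta)\big|\le C_kh^2 .
\end{equation}
Here
\[
\Lambda_k'(\eta)=2a\lambda_k+(A_k+e^{i\eta}B_k)^\top\bfM\,
\overline{(A_k+e^{i\eta}B_k)},
\]
$A_k=-u_k(P^+)/2$, $B_k=u_k(P^-)/2$, and the positive definite matrix $\bfM$ depends
only on $A$, $\theta$ and $a$.

If $\lambda_k$ is simple, then $A_k,B_k\in\bbR^3$ do not depend on $h$ or $\eta$,
and, after $U_k^h$ is multiplied by a suitable number of modulus one,
\begin{equation}\label{ef}
\|U_k^h-\cU_{h,k};\cH^{h,\eta}\|\le C_kh^{3/2}.
\end{equation}
If $\lambda_k$ is multiple, then \eqref{ef} holds with $\cU_{h,k}$ replaced by
$\sum_{j\in I}c_j\,\cU_{h,j}$, where the numbers $c_j=c_j(h,\eta)$ satisfy
$\sum|c_j|^2=1$ and $|c_j|\,|\mu_j-\mu_k|\le C_kh^{1/2}$.
\end{theorem}

The proof in \cite{BT} is written for simple eigenvalues. The last assertion gives a
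precise form to what is indicated in \cite[\S3.4]{BT} for multiple ones. For a simple
$\lambda_k$, \eqref{ev} shows that the band $\Upsilon_k^h$ has the length
\[
h\,\big|u_k(P^+)^\top\bfM\,u_k(P^-)\big|+O(h^2).
\]

Only small $h$ need be considered. Indeed, $\Lambda_k^h(\eta)$ is at most the $k$th
Dirichlet eigenvalue of $a_h^{-1}\varpi_0$, so the left-hand sides of \eqref{ev} and
\eqref{ef} are bounded when $h$ stays away from zero. For the same reason \eqref{ev}
extends to all $h\le1/10$; the restriction $h\le h_0$ serves only to accommodate the
cut-off functions.

\subsection{Lemma on perturbed eigenvalues.}\label{sec42}

\begin{lemma}\label{pert}
Let $\cR_0$ and $\cR=\cR_0-\cD$ be compact nonnegative operators in an
infinite-dimensional Hilbert space, with eigenvalues numbered in nonincreasing order.
Let $\beta>0$ be an eigenvalue of $\cR_0$ with eigenspace $E$, occupying the
positions $j\in I$, and let $d$ be its distance from the rest of the spectrum. Let
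$\delta_j$, $j\in I$, be the eigenvalues of the form $(\cD f,f)$ on $E$, in
nondecreasing order. If $\delta=\|\cD\|\le d/5$, then for $j\in I$ the $j$th
eigenvalue of $\cR$ differs from $\beta-\delta_j$ by at most $4\delta^2/d$.
\end{lemma}

\begin{proof}
Write $f=f_1+f_2$ with $f_1\in E$ and $f_2\perp E$. Then
\[
|(\cD f,f)-(\cD f_1,f_1)|\le2\delta\|f_1\|\|f_2\|+\delta\|f_2\|^2
\le\frac{4\delta^2}{d}\|f_1\|^2+\frac d2\|f_2\|^2 .
\]
So $(\cR f,f)$ lies between the two block diagonal forms
\[
\Big(\beta\pm\frac{4\delta^2}{d}\Big)\|f_1\|^2-(\cD f_1,f_1)
+(\cR_0f_2,f_2)\pm\frac d2\|f_2\|^2 .
\]
The block on $E$ has the eigenvalues $\beta-\delta_j\pm4\delta^2/d$, which lie in
$(\beta-d/2,\beta+d/2)$. The block on $E^\perp$ has no spectrum in this interval and
exactly $\min I-1$ eigenvalues above it. The max--min principle gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}: the eigenvalues.}\label{sec43}
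For $f\in L^2(\varpi_0\cup\ell)^3$ define $\cR f\in\cH$ and
$\cR_0f\in H^1(\varpi_0)^3$ by
\[
\langle\cR f,Z\rangle=(f,Z),\quad Z\in\cH;\qquad
\langle\cR_0f,Z\rangle=(f,Z),\quad Z\in H^1(\varpi_0)^3 .
\]
These operators are compact and nonnegative in $L^2(\varpi_0\cup\ell)^3$. Their
nonzero eigenvalues are $(1+\widehat\Lambda_j)^{-1}$ and $(1+\lambda_j)^{-1}$,
respectively. Put $\cD=\cR_0-\cR$, and let $\cP$ be the orthogonal projection of
$\cK$ onto $\cH$.

$1^\circ$. \emph{The difference of the resolvents.} Let $f$ vanish on $\ell$, and put
$v=\cR_0f$. Then $\langle v,Z\rangle=(f,Z)$ for all $Z\in\cK$. Hence $\cR f=\cP v$
and
\begin{equation}\label{dist}
(\cD f,f)=\langle v-\cP v,v\rangle=\dist(v,\cH)^2 .
\end{equation}
The field $v-\zeta v$ is joined, so \eqref{cut} and \eqref{reg} give
\[
0\le(\cD f,f)\le\|\zeta v\|^2\le C\eps(f,f).
\]
For arbitrary $f$ we have $\cD f=-\cR f$ on $\ell$, and therefore
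$\|\cD f;L^2(\ell)\|\le C\eps\|f;L^2\|$ by \eqref{lig}. Since $\cD$ is self-adjoint,
these two bounds show that its operator norm is $O(\eps)$.

$2^\circ$. \emph{The distance.} Let $u\in E$, $(u,u)=1$, and $w=w_u$. By Lemma
\ref{far} and \eqref{w3},
\begin{equation}\label{small}
\|w;\cN\|+\|\chi w;L^2\|\le C\eps .
\end{equation}
Thus \eqref{w4} gives $|\langle\chi w,Z\rangle|\le C\eps\|Z\|$ for $Z\in\cH$, that
is, $\|\cP(\chi w)\|\le C\eps$. The field $(1-\chi^2)w$ vanishes near the junction,
so it belongs to $\cE$, and \eqref{w2} gives
$q(w,\chi^2w)=q(w,w)=\eps\,\fm(u,u)$. By \eqref{comm} and \eqref{small},
\[
\|\chi w\|^2=q(w,\chi^2w)+\Gamma(w,\chi w)+(\chi w,\chi w)
=\eps\,\fm(u,u)+O(\eps^2).
\]
By Pythagoras' theorem, $\dist(\chi w,\cH)^2$ has the same expansion. Moreover,
$u-\rho u+\chi w\in\cH$ by \eqref{w1}, so the distances of $u$ and $\chi w$ from
$\cH$ differ by at most $\|\rho u\|\le C\eps^{3/2}$. Consequently,
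\begin{equation}\label{dist2}
\dist(u,\cH)^2=\eps\,\fm(u,u)+O(\eps^2).
\end{equation}

$3^\circ$. \emph{Conclusion.} We have $\cR_0u=\beta u$ for $u\in E$, where
$\beta=(1+\lambda)^{-1}$. By \eqref{dist} and \eqref{dist2}, the form $(\cD u,u)$ on
$E$ has the eigenvalues $\beta^2\eps\mu_j+O(\eps^2)$. Lemma \ref{pert} yields
\[
(1+\widehat\Lambda_j)^{-1}=\beta-\beta^2\eps\mu_j+O(\eps^2),\qquad j\in I,
\]
that is, $\widehat\Lambda_j=\lambda+\eps\mu_j+O(\eps^2)$. Since
\begin{equation}\label{back}
a_h^2(\lambda+\eps\mu_j)=\lambda+h\Lambda_j'(\eta)+O(h^2),
\end{equation}
the estimate \eqref{ev} follows from \eqref{dil}. The formula for $\Lambda_k'$ holds
because $\mu_k=\fm(u_k,u_k)$ and $b(u_k)=A_k+e^{i\eta}B_k$. \qed

\subsection{Proof of Theorem \ref{main}: the eigenfunctions.}\label{sec44}
$1^\circ$. \emph{The discrepancy.} Let $j\in I$ and $w_j=w_{u_j}$. The dilation turns
\eqref{ansatz} into
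\[
\widehat\cU_j=u_j-\rho u_j+h(1-\zeta)u_j'+\chi^hw_j ,
\]
which belongs to $\cH$ by \eqref{w1}. The function $\chi^h-\chi$ and its gradient are
$O(\eps)$. Hence \eqref{cut} and \eqref{w3} give
\begin{equation}\label{three}
\|\widehat\cU_j-(u_j+\eps u_j'+\chi w_j)\|\le C\eps^{3/2}.
\end{equation}
Let $Z\in\cH$. We use the equation for $u_j$, equation \eqref{corr} for $u_j'$, and
\eqref{w4}, \eqref{small} for $\chi w_j$, and obtain
\begin{align*}
&q(\widehat\cU_j,Z)-(\lambda+\eps\mu_j)(\widehat\cU_j,Z)\\
&\qquad=\Gamma(w_j-\eps\cW_j,Z)-\lambda\big(\chi(w_j-\eps\cW_j),Z\big)
+O(\eps^{3/2})\|Z\| .
\end{align*}
The right-hand side is $O(\eps^{3/2})\|Z\|$ by \eqref{far1} and \eqref{w3}. The same
two estimates and \eqref{three} show that
$\widehat\cU_j=u_j+\eps(u_j'+\chi\cW_j)+O(\eps^{3/2})$ in $L^2$. So \eqref{norm}
gives
\[
(\widehat\cU_j,\widehat\cU_l)=(1+3a\eps)\delta_{jl}+O(\eps^{3/2})
=a_h^3\delta_{jl}+O(\eps^{3/2}).
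\]
We return to $\varpi_h$, using \eqref{back}. With
$\kappa_j=\lambda+h\Lambda_j'(\eta)$, we have shown that
\begin{gather}
|q(\cU_{h,j},Z)-\kappa_j(\cU_{h,j},Z)|\le Ch^{3/2}\|Z;\cH^{h,\eta}\|,
\qquad Z\in\cH^{h,\eta},\label{res}\\
(\cU_{h,j},\cU_{h,l})=\delta_{jl}+O(h^{3/2}),\qquad j,l\in I.\label{gram}
\end{gather}

$2^\circ$. \emph{Conclusion.} Put $G_{jp}=(\cU_{h,j},U_p^h)$ and write $\Lambda_p$
for $\Lambda_p^h(\eta)$. The fields $(1+\Lambda_p)^{-1/2}U_p^h$ form an orthonormal
basis of $\cH^{h,\eta}$, so \eqref{res} means that
\begin{equation}\label{bessel}
\sum_{p=1}^\infty\frac{(\Lambda_p-\kappa_j)^2}{1+\Lambda_p}\,|G_{jp}|^2\le Ch^3 .
\end{equation}
By \eqref{ev}, applied to the indices adjacent to $I$, we have
$|\Lambda_p-\kappa_j|\ge c(1+\Lambda_p)$ for all $p\notin I$ when $h$ is small. Hence
\[
\Big\|\cU_{h,j}-\sum_{p\in I}G_{jp}U_p^h;\cH^{h,\eta}\Big\|^2
=\sum_{p\notin I}(1+\Lambda_p)|G_{jp}|^2\le Ch^3 .
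\]
By this and \eqref{gram}, the square matrix $G=(G_{jp})_{j,p\in I}$ satisfies
$GG^*=1+O(h^{3/2})$. So it is within $O(h^{3/2})$ of the unitary matrix
$Q=(GG^*)^{-1/2}G$. With $c_j=\overline{Q_{jk}}$ we get $\sum|c_j|^2=1$ and
\[
\Big\|U_k^h-\sum_{j\in I}c_j\,\cU_{h,j};\cH^{h,\eta}\Big\|\le Ch^{3/2}.
\]
If $I=\{k\}$, this is \eqref{ef}. Finally,
$\Lambda_k-\kappa_j=h(\mu_k-\mu_j)+O(h^2)$ by \eqref{ev}, so the term $p=k$ of
\eqref{bessel} gives $|c_j|\,|\mu_j-\mu_k|\le Ch^{1/2}$. \qed

\end{document}
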